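\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{stmaryrd}

\newcommand{\hhf}{\textit{hohh}}
\newcommand{\type}{\mathit{Type}}
\newcommand{\lfobj}{\textit{lf-obj}}
\newcommand{\lftype}{\textit{lf-type}}
\newcommand{\enc}[1]{\langle #1\rangle}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\PI}[2]{\Pi #1{:}#2.\,}
\newcommand{\PIs}[2]{\Pi^{*} #1{:}#2.\,}
\newcommand{\LAM}[2]{\lambda #1{:}#2.\,}
\newcommand{\seq}{\longrightarrow}
\newcommand{\rabs}{\textsl{abs}}
\newcommand{\rapp}{\textsl{app}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{A Direct Correctness Proof for the Optimized\\
Translation of Dependently Typed Logic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
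Specifications in the Logical Framework (LF) can be executed by
translating them into higher-order hereditary Harrop (\hhf) formulas.
Snow, Baelde and Nadathur gave such a translation that omits the typing
premises of rigidly occurring variables. Their main theorem says that
the answers to a translated query are exactly the encodings of the
inhabitants of the original type. We show that the translation as
printed is unsound for certain embedded clauses, and that changing one
subscript repairs it. We then give a short proof of the theorem for the
repaired translation, with no added hypothesis on specifications,
queries or answers. The proof recovers the omitted premises among
simply typed terms, before any LF object is built, and constructs the
LF object in a single induction on the answer.
\end{abstract}

\section{Introduction}

Formal systems that are presented by inference rules are often
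specified in the Logical Framework (LF)~\cite{hhp}, where a judgment
becomes a dependent type and a derivation becomes an object of that
type. Running such a specification means looking for an inhabitant of a
given type. The logic of higher-order hereditary Harrop (\hhf)
formulas~\cite{mnps}, on which $\lambda$Prolog is based, supports a
similar kind of search over simply typed terms. To use it for LF, one
erases the dependencies from types and expresses them by predicates.
This idea goes back to Felty and Miller~\cite{fm}.

Snow, Baelde and Nadathur~\cite{sbn} adapted the encoding to proof
search and removed many of its typing premises. If a variable occurs
\emph{rigidly} in the target of a type, then its instance can be found
inside the goal, which is already known to be well-formed, and need not
be checked again. Their main result~\cite[Theorem~3]{sbn} asserts that
this optimized translation is complete and sound. Soundness is meant in
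a strong sense: every \hhf\ term that answers a translated query must
encode a well-typed LF object. Their proof first relates LF to an
unoptimized translation and then relates the two translations. The
second stage uses a lemma that compares two LF derivations up to an
\hhf\ substitution and builds an LF object for one argument of a
clause, given LF objects for the earlier ones. A companion
paper~\cite{sbn2} isolates the underlying fact for substitutions that
are known to consist of LF objects. Southern and Nadathur~\cite{sn},
who use a more liberal criterion, also prove a result about LF first
and then lift it to the translation.

We give here a proof in one stage. It rests on two observations. First,
the redundancy of rigid premises does not depend on type annotations or
on the well-formedness of contexts. It is a property of a typing
relation with two rules on simply typed terms, and there it holds for
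\emph{arbitrary} substitutions. Second, soundness can be proved by
induction on the answer instead of its derivation. A recovered premise
is then as good as one that was checked, whatever the size of its
derivation. So we can restore all the missing premises at once and
treat all arguments alike. LF objects are built in just one place, and
no correctness theorem for an intermediate translation is needed.

One correction is unavoidable. The translation printed in~\cite{sbn}
forgets, on entering an embedded clause, which variables of the
enclosing clause are still to be instantiated. We give a specification
on which it proves an uninhabited type, so the theorem is false as
literally stated. The repair is to remember those variables. We prove
the full statement for the repaired translation. For the printed one,
the same proof gives completeness always, and soundness whenever the
two translations agree.

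Sections~\ref{sec:hohh} and~\ref{sec:lf} recall what we need about
\hhf\ and LF. Section~\ref{sec:translation} presents the translation,
the counterexample and the repair. Section~\ref{sec:typing} introduces
the typing relation, and Section~\ref{sec:correctness} uses it to prove
the theorem. Section~\ref{sec:conclusion} discusses related work.

\section{A Predicate Logic over Simply Typed Terms}
\label{sec:hohh}

The terms of \hhf\ are simply typed $\lambda$-terms, identified up to
$\alpha\beta\eta$-conversion. We refer to constants and variables
together as \emph{symbols}. Subterms, occurrences, free symbols and
size always refer to the $\beta$-normal $\eta$-long form, although we
write $y$ for the $\eta$-expansion of a symbol $y$. Thus a term of
atomic type is uniquely of the form $h\,t_1\ldots t_n$ for a symbol
$h$, its \emph{head}, and each $t_i$ is smaller than it. If $t$ has a
function type and $x$ is fresh, then $t\,x$ is smaller than $t$. We
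write $\theta=[\vec t/\vec x]$ for a simultaneous, capture-avoiding
substitution that respects simple types.

A sequent $\mathcal P\seq G$ consists of a set of clauses and a goal.
Its signature $\Sigma$, which we leave implicit, contains all the
symbols free in it. For the formulas that we shall meet, the
goal-directed rules of~\cite{mnps} amount to the following.
\begin{itemize}
\item $\mathcal P\seq\top$ is derivable.
\item $\mathcal P\seq\forall x.\,(D\supset G)$ is derived from
  $\mathcal P,D\seq G$, where $x$ is fresh and is added to $\Sigma$.
\item (\emph{Backchaining.}) Suppose that $\mathcal P$ contains
  $\forall x_1.\,(G_1\supset\cdots\forall x_n.\,(G_n\supset H)\cdots)$
  with $H$ atomic, and that $\theta=[\vec t/\vec x]$ for terms $\vec t$
  over $\Sigma$. Then $\mathcal P\seq H\theta$ is derived from the $n$
  sequents $\mathcal P\seq G_i\theta$.
\end{itemize}

\section{Canonical Expressions in LF}
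\label{sec:lf}

The kinds, type families and objects of LF are given by
\[
K ::= \type \mid \PI xA K \qquad
A ::= u \mid \PI xA A \mid \LAM xA A \mid A\,M \qquad
M ::= x \mid \LAM xA M \mid M\,M.
\]
A context, or \emph{specification}, $\Gamma$ declares variables $u:K$
and $x:A$. We write $A\to B$ for a $\Pi$ whose variable is unused. A
well-formed expression is \emph{canonical} if it is $\beta$-normal and
all variables in it are fully applied. A canonical type or kind has the
form $\PI{x_1}{B_1}\ldots\PI{x_n}{B_n}P$, abbreviated
$\PI{\vec x}{\vec B}P$, where $P$ is a \emph{base type} $u\,\vec N$ or
is $\type$. We call the binders its \emph{prefix}, the $B_i$ its
\emph{domains} and $P$ its \emph{target}.

As in~\cite{sbn}, well-formed expressions are represented by their
canonical forms. From now on, LF contexts, kinds and types are
well-formed and canonical, LF objects are canonical, and substitution
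in LF includes $\beta$-normalization. We use only the following
standard facts, which come from inversion of the typing rules and from
the weakening, substitution and normalization properties of
LF~\cite{hhp}; see also~\cite{hl}.

\begin{proposition}\label{prop:lf}
Let $\Gamma$ be a context.
\begin{enumerate}
\item The types and kinds declared in $\Gamma$ are well-formed in
  $\Gamma$. If $\PI xB C$ is a type or kind in $\Gamma$, then $B$ is a
  type in $\Gamma$ and $C$ is well-formed in $\Gamma,x:B$. If also
  $\Gamma\vdash N:B$, then $C[N/x]$ is canonical and well-formed in
  $\Gamma$.
\item $\Gamma\vdash M:\PI xB C$ holds if and only if $M=\LAM xB N$ and
  $\Gamma,x:B\vdash N:C$.
\item Let $M$ be an object and $A$ a base type, or let $M$ be a base
  type and $A=\type$. Then $\Gamma\vdash M:A$ holds if and only if
  $M=h\,N_1\ldots N_n$ for some $h:\PI{\vec x}{\vec B}P$ in $\Gamma$,
  with $A=P[\vec N/\vec x]$ and
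  $\Gamma\vdash N_i:B_i[N_1/x_1,\ldots,N_{i-1}/x_{i-1}]$ for all $i$.
\end{enumerate}
\end{proposition}

\section{From LF Types to Clauses and Goals}
\label{sec:translation}

An LF variable of type or kind $C$ is reused as an \hhf\ symbol of
simple type $\phi(C)$, where
\[
\phi(u\,\vec N)=\lfobj,\qquad \phi(\type)=\lftype,\qquad
\phi(\PI xB C)=\phi(B)\to\phi(C).
\]
The \emph{encoding} $\enc M$ of an object or base type $M$ is obtained
by replacing each annotation $B$ on a $\lambda$ with $\phi(B)$. This
operation respects $\beta\eta$-conversion and commutes with
substitution: $\enc{M[N/x]}=\enc M[\enc N/x]$.

\begin{definition}\label{def:rigid}
Let $V$ be a set of variables, $x\in V$, and $s$ a term. We say that
$x$ is \emph{$V$-rigid} in $s$ if $s$ has a subterm $x\,y_1\ldots y_m$
of atomic type such that the $y_k$ are distinct variables that are
$\lambda$-bound in $s$, and the subterm does not lie within an argument
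of a variable in $V$.
\end{definition}

The translation has a clause form $\tr{\cdot}^+$ and a goal form
$\tr{\cdot}^-$. In it, each family name $u$ doubles as a predicate with
one extra argument for the inhabitant. For
$A=\PI{\vec x}{\vec B}u\,\vec N$, put $H=u\,(t\,\vec x)\,\enc{\vec N}$
and
\begin{align*}
\tr A^+_V\,t &= \forall x_1.\,(G_1\supset\cdots\forall x_n.\,(G_n\supset H)\cdots),\\
\tr A^-_V\,t &= \forall x_1.\,(D_1\supset\cdots\forall x_n.\,(D_n\supset H)\cdots),
\end{align*}
where
\[
G_i=\begin{cases}
\top & \text{if $x_i$ is $(V\cup\{\vec x\})$-rigid in $\enc{u\,\vec N}$,}\\
\tr{B_i}^-_{V\cup\{x_1,\ldots,x_{i-1}\}}\,x_i & \text{otherwise,}
\end{cases}
\qquad\quad
D_i=\tr{B_i}^+_W\,x_i.
\]
Taking $W=\emptyset$ gives the optimized translation of~\cite{sbn},
which we call the \emph{printed} translation.\footnote{We count $x_i$
itself among the variables that may not stand above a rigid occurrence,
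as the text and proofs of~\cite{sbn} do; the figure defining the
translation there leaves it out. We also let the $y_k$ in
Definition~\ref{def:rigid} have function types. A reading that forbids
this omits fewer premises, and Theorem~\ref{thm:marking} covers it as
well. Proposition~\ref{prop:counter} holds under all these readings.}
Taking $W=V$ gives the \emph{repaired} translation. In both cases an
omitted subscript is $\emptyset$, and $\tr\Gamma^+$ consists of the
clauses $\tr B^+\,h$ for the object declarations $h:B$ in $\Gamma$.
For example, the declaration
$\mathit{appNil}:\PI l{\mathit{list}}\mathit{append}\ \mathit{nil}\ l\ l$
becomes
\[
\forall l.\,(\top\supset
  \mathit{append}\ (\mathit{appNil}\ l)\ \mathit{nil}\ l\ l).
\]

The two translations can differ only if the target of an embedded
clause applies a function variable that is quantified by an enclosing
clause. In that case the repair can be necessary.

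\begin{proposition}\label{prop:counter}
There are a specification $\Gamma$, a type $q$ with no inhabitant in
$\Gamma$, and a term $t$ such that $\tr\Gamma^+\seq\tr q^-\,t$ is
derivable under the printed translation.
\end{proposition}

\begin{proof}
Let $\Gamma$ declare $a,e,q:\type$, $z:a$, $p:a\to\type$ and
\[
c:\PI F{(e\to a)}\bigl((\PI xe p\,(F\,x))\to p\,z\bigr)\to q.
\]
By Proposition~\ref{prop:lf}, an inhabitant of $q$ has head $c$, and
its second argument has the form $\lambda d.\,d\,N$ with $N$ of type
$e$. There is no such $N$, since neither $d$ nor any variable in
$\Gamma$ has a type with target $e$.

On the other hand, $x$ is $\{x\}$-rigid in $p\,(F\,x)$, so the printed
clause for $c$ is
\begin{align*}
&\forall F.\ \bigl(\forall y.\ e\,y\supset a\,(F\,y)\bigr)\supset{}\\
&\qquad\forall g.\ \bigl(\forall d.\
   (\forall x.\ \top\supset p\,(d\,x)\,(F\,x))\supset p\,(g\,d)\,z\bigr)
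   \supset q\,(c\,F\,g).
\end{align*}
Backchain on it with $F=\lambda y.\,z$ and $g=\lambda d.\,d\,z$. The
first premise follows from the clause $a\,z$. The second asks for
$p\,(d\,z)\,z$, which follows from its assumption
$\forall x.\ \top\supset p\,(d\,x)\,z$. So we may take
$t=c\,(\lambda y.\,z)\,(\lambda d.\,d\,z)$.
\end{proof}

Instantiating $F$ has erased the occurrence of $x$ that justified the
omission of its premise. The proof of~\cite[Theorem~2]{sbn} misses this
when it applies its induction hypothesis to an instance of a translated
type as if it were the translation of the instantiated type. The
repaired translation keeps the premise $e\,x$, because $x$ is not
$\{F,x\}$-rigid in $p\,(F\,x)$.

\section{A Typing Relation on Simply Typed Terms}
\label{sec:typing}

We record the omitted premises in the types themselves, by starring
binders. \emph{Skeletons} are given by
\[
S,T ::= Q \mid \PI xS T \mid \PIs xS T,
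\qquad\qquad Q ::= \type \mid u\,\vec s,
\]
where $u\,\vec s$ is any \hhf\ term of type $\lftype$. The map $\phi$
and the words prefix, domain and target carry over, and
$\PI{\vec x}{\vec S}Q$ denotes a skeleton whose prefix may contain
stars. An \emph{environment} $E$ is a finite map from symbols to
skeletons. Whenever a symbol or term is paired with a skeleton $S$, it
has simple type $\phi(S)$. There is no other well-formedness condition,
so any \hhf\ substitution for object variables can be applied to a
skeleton. Encoding the base types in an LF type, kind or context gives
a star-free skeleton $\enc A$ or environment $\enc\Gamma$, and this
again commutes with substitution.

In a pair $(E,S)$, we say that the types in $E$ are in \emph{clause
position} and that $S$ is in \emph{goal position}. The domains of a
skeleton are in the position opposite to its own. A \emph{clause
variable} is one that is bound in the prefix of a skeleton in clause
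position. Only clause variables will ever be starred.

\begin{definition}
A \emph{marking} of $(\Gamma,A)$ is a pair $(E,S)$ obtained from
$(\enc\Gamma,\enc A)$ by starring some clause variables. It is
\emph{safe} if every starred variable is $V$-rigid in the target that
follows its prefix, where $V$ is the set of all clause variables in
whose scope that target lies.
\end{definition}

Skeletons of types are read as formulas by
\begin{gather*}
\tr{u\,\vec s}\,t = u\,t\,\vec s,\qquad
\tr{\PI xS T}\,t = \forall x.\,(\tr S\,x\supset\tr T\,(t\,x)),\\
\tr{\PIs xS T}\,t = \forall x.\,(\top\supset\tr T\,(t\,x)),
\end{gather*}
and $\tr E$ consists of the clauses $\tr{E(h)}\,h$ for the object
symbols $h$ declared in $E$. Under either translation of
Section~\ref{sec:translation}, the sequent $\tr\Gamma^+\seq\tr A^-\,t$
is $\tr E\seq\tr S\,t$ for the marking that stars $x_i$ whenever $G_i$
is $\top$. For the repaired translation this marking is safe, since the
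subscripts collect exactly the clause variables in scope.

The relation $E\Vdash t:S$ is defined by two rules:
\[
\frac{E,x:S\Vdash t\,x:T}{E\Vdash t:\PI xS T}\ \rabs
\qquad\qquad
\frac{E\Vdash t_i:S_i\theta\quad\text{for each unstarred $x_i$}}
     {E\Vdash h\,t_1\ldots t_n:Q\theta}\ \rapp
\]
In \rabs, $x$ is fresh. In \rapp, $E(h)=\PI{\vec x}{\vec S}Q$ and
$\theta=[\vec t/\vec x]$. Three properties can be read off these rules.
\begin{itemize}
\item \emph{Inversion.} A judgment is the conclusion of at most one
  rule instance, up to the name of the fresh variable. If the judgment
  holds, so do the premises of that instance.
\item \emph{Locality.} A derivation of $E\Vdash t:S$ consults $E$ only
  at symbols free in $t$, so other declarations can be dropped.
\item \emph{Monotonicity.} Starring clause variables in $(E,S)$
  preserves $E\Vdash t:S$, because it only removes premises.
\end{itemize}
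The next two lemmas connect this relation with \hhf\ and with LF.

\begin{lemma}\label{lem:hohh}
Let $(E,S)$ have stars only on clause variables, and let the target of
$S$ differ from $\type$. Then $\tr E\seq\tr S\,t$ is derivable if and
only if $E\Vdash t:S$.
\end{lemma}

\begin{proof}
The derivations correspond rule by rule. If $S$ begins with a binder,
that binder is unstarred, and \rabs\ is the rule for goals
$\forall x.\,(D\supset G)$. Otherwise, consider the clause for
$h:\PI{\vec x}{\vec S}Q$. Under $\theta=[\vec t/\vec x]$ its head
becomes $\tr{Q\theta}\,(h\,\vec t)$, which equals $\tr S\,t$ exactly
when $t=h\,\vec t$ and $S=Q\theta$. The $t_i$ are then terms over
$\Sigma$, being arguments of $t$. The $i$th premise of the clause
becomes $\top$ if $x_i$ is starred and $\tr{S_i\theta}\,t_i$ if it is
not. So backchaining is \rapp.
\end{proof}

\begin{lemma}\label{lem:lf}
Suppose that $\Gamma\vdash M:A$, where $M$ is an object or a base type.
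Then $\enc\Gamma\Vdash\enc M:\enc A$. If also $\Gamma\vdash M'{}:A$ and
$\enc{M'}=\enc M$, then $M'=M$.
\end{lemma}

\begin{proof}
We use induction on $M$. Encoding turns parts~(2) and~(3) of
Proposition~\ref{prop:lf} into \rabs\ and \rapp, which gives the first
claim. For the second, if $A=\PI xB C$, then $M$ and $M'$ are
abstractions with the same annotation $B$, and their bodies are equal
by induction. Otherwise they have the same head, and their arguments
satisfy $\enc{N_i}=\enc{N'_i}$. Once the arguments before the $i$th are
known to be equal, $N_i$ and $N'_i$ have the same type, so they are
equal by induction.
\end{proof}

\section{Correctness of the Optimized Translation}
\label{sec:correctness}

We first show how an omitted premise is recovered. The two lemmas that
do this concern star-free skeletons and make no mention of LF. The
first says that the skeleton of a symbol can be read off from an
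application of it to distinct variables.

\begin{lemma}\label{lem:pattern}
Let $E$ and $S$ be star-free. Suppose that
$E\Vdash h\,y_1\ldots y_m:S$, where the $y_k$ are distinct symbols
declared in $E$ and not free in $E(h)$. Then
\[E(h)=\PI{y_1}{E(y_1)}\ldots\PI{y_m}{E(y_m)}S.\]
\end{lemma}

\begin{proof}
We use induction on the simple type of $h$. Inverting \rabs\ moves a
binder from $S$ to the end of the list $\vec y$ and leaves the claimed
equation unchanged, so we may assume that $S$ has an empty prefix. The
hypothesis on $\vec y$ lets us rename bound variables so that
$E(h)=\PI{\vec y}{\vec T}Q$. The substitution in \rapp\ is then the
identity, and inversion gives $Q=S$ and $E\Vdash y_k:T_k$ for all $k$.
The induction hypothesis, applied to $y_k$ with no arguments, gives
$T_k=E(y_k)$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $E$ and $X=(x_1:S_1,\ldots,x_n:S_n)$ be star-free, with no $x_j$
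occurring in $E$, and let $\theta=[\vec t/\vec x]$ be any substitution.
Suppose that
\[E,X\Vdash Q:\type\qquad\text{and}\qquad E\Vdash Q\theta:\type.\]
If $x_i$ is $\{\vec x\}$-rigid in $Q$, then $E\Vdash t_i:S_i\theta$.
\end{lemma}

\begin{proof}
The derivation of $E,X\Vdash Q:\type$ follows the syntax tree of $Q$.
At a subterm $r$ it has a judgment $E,X,\Delta\Vdash r:T$, where
$\Delta$ declares the variables bound above $r$. We choose these fresh
for $E$, $X$ and $\theta$. Call $E,\Delta\theta\Vdash r\theta:T\theta$
the \emph{instance} of this judgment.

Taking instances maps an inference by \rabs\ to an inference by \rabs.
It also maps an inference by \rapp\ for $h\,\vec r$ to an inference by
\rapp, provided that $h$ is not among $\vec x$. Indeed,
$(h\,\vec r)\theta=h\,(\vec r\theta)$; the skeleton
$\PI{\vec z}{\vec T}Q'$ of $h$ becomes $\PI{\vec z}{\vec T\theta}Q'\theta$,
because $E\theta=E$; and $[\vec r/\vec z]$ followed by $\theta$ equals
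$\theta$ followed by $[\vec r\theta/\vec z]$ when $\vec z$ is fresh.

The instance of the root holds by assumption, and no head above the
rigid occurrence is among $\vec x$. By inversion, the instances
therefore hold all along the branch to that occurrence. There we have
\[
E,X,\Delta\Vdash x_i\,\vec y:T\qquad\text{and}\qquad
E,\Delta\theta\Vdash t_i\,\vec y:T\theta
\]
for distinct $y_1,\ldots,y_m$ declared in $\Delta$. By
Lemma~\ref{lem:pattern}, the first judgment gives
\[S_i=\PI{y_1}{\Delta(y_1)}\ldots\PI{y_m}{\Delta(y_m)}T.\]
As $y_k$ is not free in $S_i$, it is not free in $\Delta(y_j)$ for
$j\le k$. In the second judgment we may thus drop, by locality, all
declarations in $\Delta\theta$ except those of $\vec y$, and then apply
\rabs\ to $y_m,\ldots,y_1$. The result is $E\Vdash t_i:S_i\theta$.
\end{proof}

We can now prove correctness for all safe markings at once.

\begin{theorem}\label{thm:marking}
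Let $\Gamma\vdash A:\type$, and let $(E,S)$ be a marking of
$(\Gamma,A)$.
\begin{enumerate}
\item If $\Gamma\vdash M:A$, then $E\Vdash\enc M:S$.
\item If the marking is safe and $E\Vdash t:S$, then $t=\enc M$ for a
  canonical $M$ with $\Gamma\vdash M:A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~(1) follows from Lemma~\ref{lem:lf} and monotonicity. We prove
part~(2) by induction on the size of $t$, for all $\Gamma$, $A$ and
safe markings.

\medskip\noindent
If $A=\PI xB C$, then $S=\PI x{S'}S''$, and $E,x:S'\Vdash t\,x:S''$ by
inversion. The pair $((E,x:S'),S'')$ is a safe marking of
$((\Gamma,x:B),C)$. By induction, $t\,x=\enc N$ with
$\Gamma,x:B\vdash N:C$, and we take $M=\LAM xB N$.

\medskip\noindent
If $A$ is a base type, then inversion gives $t=h\,\vec t$, where
$\Gamma$ declares $h:\PI{\vec x}{\vec B}P$ with $\vec x$ fresh, and
\[
E(h)=\PI{\vec x}{\vec S}\enc P,\qquad \theta=[\vec t/\vec x],\qquad
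\enc A=\enc P\theta.
\]
We claim that
\begin{equation}\label{eq:all}
E\Vdash t_i:S_i\theta\qquad\text{for every $i$.}
\end{equation}
For unstarred $x_i$ this is a premise of \rapp. A starred $x_i$ is
$\{\vec x\}$-rigid in $\enc P$, by safety. Lemma~\ref{lem:lf}, applied
to $\Gamma,\vec x:\vec B\vdash P:\type$ and to $\Gamma\vdash A:\type$,
gives
\[
\enc\Gamma,\vec x:\enc{\vec B}\Vdash\enc P:\type
\qquad\text{and}\qquad
\enc\Gamma\Vdash\enc P\theta:\type.
\]
So $\enc\Gamma\Vdash t_i:\enc{B_i}\theta$ by Lemma~\ref{lem:rigid}, and
monotonicity yields~\eqref{eq:all}.

Next, the stars in $S_i\theta$ still satisfy the safety condition. On
$S_i$, the substitution $\theta$ replaces only $x_1,\ldots,x_{i-1}$.
These are clause variables whose scope contains $S_i$, so none of them
is a head above an occurrence that justifies a star in $S_i$. Each such
occurrence therefore survives in $S_i\theta$, with the same arguments
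and the same heads above it.

We now construct, from left to right, objects $N_i$ such that
\[
t_i=\enc{N_i}\qquad\text{and}\qquad\Gamma\vdash N_i:B'_i,
\qquad\text{where } B'_i=B_i[N_1/x_1,\ldots,N_{i-1}/x_{i-1}].
\]
Given the earlier objects, $B'_i$ is a type in $\Gamma$ by
Proposition~\ref{prop:lf}(1), and $\enc{B'_i}=\enc{B_i}\theta$. Hence
$(E,S_i\theta)$ is a safe marking of $(\Gamma,B'_i)$. Since $t_i$ is
smaller than $t$, the induction hypothesis applies to~\eqref{eq:all}
and provides $N_i$.

Put $M=h\,\vec N$. Then $\enc M=t$, and Proposition~\ref{prop:lf} shows
that $P[\vec N/\vec x]$ is a base type in $\Gamma$ and that $M$ has
this type. Its encoding is $\enc P\theta=\enc A$, so it equals $A$ by
Lemma~\ref{lem:lf}.
\end{proof}

Both translations come from markings, and the marking of the repaired
translation is safe. Lemma~\ref{lem:hohh} therefore turns
Theorem~\ref{thm:marking} into the result we set out to prove.

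\begin{theorem}[Optimized translation correctness]\label{thm:main}
Let $\Gamma$ be a well-formed LF specification and let
$\Gamma\vdash A:\type$. The repaired translation has the following
properties.
\begin{enumerate}
\item If $\Gamma\vdash M:A$, then $\tr\Gamma^+\seq\tr A^-\,\enc M$ is
  derivable.
\item If $\tr\Gamma^+\seq\tr A^-\,t$ is derivable for an arbitrary
  \hhf\ term $t$, then $t=\enc M$ for a canonical LF object $M$ such
  that $\Gamma\vdash M:A$.
\end{enumerate}
The printed translation has property~(1) always, and property~(2)
whenever it agrees with the repaired one on $\Gamma$ and $A$.
\end{theorem}

\section{Conclusion and Future Work}
\label{sec:conclusion}

We have proved the repaired translation correct without passing through
the correctness of an unoptimized one. That result is instead a special
case. The marking with no stars is safe, and it gives the simple
translation of~\cite{sbn} once $u\,t\,\vec s$ is written as
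$\mathit{hastype}\ t\ (u\,\vec s)$. Theorem~\ref{thm:marking} also
allows an implementation to keep any of the redundant premises that it
finds useful.

Several ingredients are due to others. Rigidity, and the idea of
following a rigid path through the typing derivations of a type and of
its instance, come from Snow, Baelde and Nadathur~\cite{sbn,sbn2}. The
restriction to distinct bound variables is Miller's pattern
condition~\cite{miller}. Without stars, our two rules are essentially
those of canonical LF with unannotated abstractions~\cite{wcpw,hl},
with application treated in one step as in~\cite{sbn2} and with
substitution taken from the simply typed calculus. Reed~\cite{reed} and
Felicissimo~\cite{felicissimo} use related conditions on occurrences to
reconstruct arguments that have been left out of a term. What we have
added is the counterexample and its repair, the recovery of premises
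for arbitrary simply typed substitutions in Lemma~\ref{lem:rigid}, and
the induction on answers that turns this into a direct proof.

Southern and Nadathur~\cite{sn,sn2} omit further premises, using
occurrences of a variable in the types of other variables, and they
also consider queries whose types contain unknowns. We have treated
neither extension. It would be interesting to see whether a wider
notion of safe marking gives an equally short account of the first.

\end{document}
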